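\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbis}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\IET}{\mathrm{IET}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\m}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grp}[1]{\langle #1\rangle}

\begin{document}

\title{Elementary amenable groups of interval exchange transformations}
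\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all finitely generated elementary amenable subgroups of the group $\IET$ of interval exchange transformations, with or without torsion. Up to isomorphism, they are the finitely generated subgroups of the semidirect products of a group of step functions, with values in a finite group, by a virtually abelian subgroup of $\IET$. Each of them either is virtually abelian or contains a lamplighter group $(\bbZ/p\bbZ)\wr\bbZ$.

We also prove that a finitely generated torsion-free subgroup of $\IET$ satisfying any non-trivial law is virtually abelian. Both results extend the theorem of Dahmani, Fujiwara and Guirardel on torsion-free solvable subgroups.
\end{abstract}

\subsection*{The group $\IET$ and its small subgroups}

An interval exchange transformation cuts $[0,1)$ into finitely many half-open intervals and rearranges them by translations. These maps form a group $\IET$, whose finitely generated subgroups are poorly understood. Katok asked whether a non-abelian free group can be one of them. Pairs of elements that are generic, in the topological sense \cite{DFG1} or in the sense of measure \cite{Go}, satisfy a relation, and subgroups of rational rank at most $2$ are amenable \cite{JMMS}. The question itself is open.

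More is known about solvable subgroups. Novak's theorem on distortion \cite{No} implies that finitely generated nilpotent subgroups are virtually abelian. Dahmani, Fujiwara and Guirardel \cite[Theorem 3.1]{DFG} reached the same conclusion for all finitely generated \emph{torsion-free solvable} subgroups (see also \cite{Co} for polycyclic groups). Further solvable groups are excluded by the estimates of Le Boudec and Matte Bon \cite{LM1} on the growth of their actions, since orbits in $\IET$ grow polynomially.

In the presence of torsion, the literature mostly provides examples. Lamplighter groups and uncountably many solvable groups of derived length $3$ are embedded in $\IET$ in \cite{DFG}. Guelman and Liousse \cite{GL} recently studied a family containing solvable subgroups of every derived length, as well as elementary amenable subgroups that are not virtually solvable. We show that a single construction accounts for all the elementary amenable subgroups.

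\subsection*{Results}

For a finite group $F$, let $\Step(F)$ be the group of functions $[0,1)\to F$ that are constant on each piece of some finite partition into intervals $[a,b)$. Any subgroup $A<\IET$ acts on it by precomposition, and we set
$$\call(F,A)=\Step(F)\rtimes A.$$
This group acts faithfully by interval exchanges on $[0,1)\times F$, so it embeds in $\IET$. For abelian $F$, this is the lamplighter-like construction of \cite[Section 4]{DFG}.

Recall that the class of \emph{elementary amenable} groups is generated by finite and abelian groups under extensions, directed unions, subgroups and quotients. It contains all virtually solvable groups.

\begin{thmbis}[Theorem \ref{thm_class}]\label{i_class}
A finitely generated group is isomorphic to an elementary amenable subgroup of $\IET$ if and only if it embeds in $\call(F,A)$ for some finite group $F$ and some finitely generated virtually abelian group $A<\IET$.
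\end{thmbis}

In particular, such a group has a finite index subgroup whose derived subgroup is locally finite of finite exponent. The next result identifies the only obstruction to being virtually abelian.

\begin{thmbis}[Theorem \ref{thm_lamp}]\label{i_lamp}
A finitely generated elementary amenable subgroup of $\IET$ either is virtually abelian or contains $(\bbZ/p\bbZ)\wr\bbZ$ for some prime $p$.
\end{thmbis}

Thus, in the theorem of Dahmani, Fujiwara and Guirardel, ``solvable'' can be replaced by ``elementary amenable'', and ``torsion-free'' by a condition that is necessary as well as sufficient.

Solvability can be relaxed in a second direction. A group \emph{satisfies a law} if some non-trivial element of a free group vanishes identically on it. Such a group need not be amenable, even if it is torsion-free. Let $\mathfrak C$ be the smallest class that contains all groups satisfying a law and is closed under extensions and directed unions. It contains the elementary amenable groups.

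\begin{thmbis}[Corollary \ref{cor_law} and Theorem \ref{thm_C}]\label{i_law}
Let $G<\IET$ be finitely generated.
\begin{enumerate}
\item If $G$ satisfies a law, then $G$ is amenable.
\item If $G$ belongs to $\mathfrak C$ and is torsion-free, or more generally has no infinite locally finite subgroup, then $G$ is virtually abelian.
\end{enumerate}
\end{thmbis}

Torsion is controlled by the following statement, which applies to every finitely generated subgroup of $\IET$.

\begin{thmbis}[Theorem \ref{thm_LF}]\label{i_LF}
If $G<\IET$ is finitely generated, the orbits of any locally finite normal subgroup of $G$ have bounded cardinality.
\end{thmbis}

Polynomial growth of orbits would not be enough for this. The group generated by the shift and the finitely supported permutations of $\bbZ$ is finitely generated, elementary amenable, and acts on $\bbZ$ with linear growth. Theorem \ref{i_LF} shows that it does not embed in $\IET$.

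We leave two questions open. We do not prove that \emph{every} finitely generated torsion-free subgroup of $\IET$ is virtually abelian, which would answer Katok's question. Nor do we know whether Theorems \ref{i_class} and \ref{i_lamp} hold for all groups satisfying a law. That would settle the bounded exponent case of the Burnside problem for $\IET$ (see \cite{LM2} for this problem).

\subsection*{About proofs}

For Theorem \ref{i_LF}, suppose that a normal subgroup $N$ has infinite orbits. In the main case, $G$ can carry one $N$-orbit through infinitely many others. We transport a short interval along such a path, and use $N$ to step aside whenever a discontinuity lies ahead. The interval is never cut, so $G$ contains arbitrarily small translations of a fixed interval. Conjugating by them, we find a finitely generated subgroup of $N$ whose orbits contain those of an irrational rotation. The use of small translations is inspired by the homogeneous systems of isometries of \cite{GLP}, although no result on such systems is needed.

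Theorem \ref{i_class} follows by induction. At each step we divide the interval by a locally finite normal subgroup, and apply to the quotient a result of \cite{DFG} on abelian normal subgroups. The lamplighter group of Theorem \ref{i_lamp} comes from a Frattini argument, performed on all orbits of the locally finite subgroup at once.

For laws, we adapt an argument of Ab\'ert \cite{Ab}, who showed that a permutation group satisfies no law if the pointwise stabilizer of each finite set moves every other point. Here density of orbits replaces this hypothesis. We obtain a finite set whose pointwise stabilizer is locally finite, and in the torsion-free case we conclude with Gromov's theorem.

\section{Generalities}

\subsection{Definitions}

A \emph{domain} $\cald$ is a non-empty finite union of bounded intervals $[a,b)\subset\bbR$. A \emph{subdomain} is a subset of the same form, possibly empty. The group $\IET(\cald)$ consists of the bijections of $\cald$ that are translations on each piece of a finite partition into such intervals. A finite disjoint union of domains is regarded as a domain by placing its parts side by side. After rescaling, $\IET(\cald)$ is conjugate to $\IET$ by a piecewise translation. We often use that two elements that agree at $x$ also agree on some interval $[x,x+\eps)$.

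Let $G<\IET(\cald)$. We write $G_X$ for the pointwise stabilizer of $X\subset\cald$, and $G_{|Y}$ for the restriction of $G$ to an invariant set $Y$. We say that $G$ is \emph{irreducible} if $\emptyset$ and $\cald$ are its only invariant subdomains. We take three facts from \cite{DFG}, whose numbering here is that of the arXiv version. The first is a form of Imanishi's theorem.

\begin{prop}[{\cite[Corollaries 2.4 and 2.6, Theorem 2.11, Proposition 3.6]{DFG}}]\label{prop_DFG}
Let $G<\IET(\cald)$ be finitely generated.
\begin{enumerate}
\item There is a partition $\cald=\cald_\fin\sqcup I_1\sqcup\dots\sqcup I_r$ into invariant subdomains such that the orbits in $\cald_\fin$ have bounded cardinality, and every orbit in $I_i$ is dense in $I_i$. The $I_i$ are called the \emph{irreducible components} of $G$. In particular, $G$ is irreducible if and only if all its orbits are dense.
\item There is a finite index subgroup $G_0<G$ all of whose finite index subgroups have the same irreducible components as $G_0$.
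\item If $G$ is irreducible and has an abelian normal subgroup containing an element of infinite order, then $G$ is virtually abelian.
\end{enumerate}
\end{prop}

A permutation group whose orbits have at most $n$ points embeds in a power of $\Sym(n)$. It is therefore locally finite, of exponent dividing $n!$. Hence $G_{|\cald_\fin}$ is finite, and a finitely generated subgroup of $\IET(\cald)$ is finite exactly when it has no irreducible component.

If $G$ is finitely generated, the translation lengths of its elements generate a finitely generated group $\Lambda<\bbR$, say of rank $d$. As observed in \cite[Lemma 6.2]{DFG1}, orbits then grow polynomially: for each finitely generated $H<G$, with a word length $|\cdot|$, there is $C$ such that
\begin{equation}\label{eq_growth}
\#\{hx : h\in H,\ |h|\le R\}\le CR^d\qquad\text{for all } x\in\cald,\ R\ge1 .
\end{equation}

The definition of $\call(F,A)$ makes sense for $A<\IET(\calb)$, where $\calb$ is any domain. The group $\call(\Sym(n),A)$ is identified with the group of elements of $\IET(\calb\times\{1,\dots,n\})$ that permute the fibers $\{b\}\times\{1,\dots,n\}$ and induce on $\calb$ an element of $A$.

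\subsection{Coverings and quotients}

In this subsection, $G<\IET(\cald)$ is finitely generated and irreducible, and $N$ is a normal subgroup.

\begin{lem}\label{lem_cover}
For every non-empty subdomain $U$, finitely many sets $gU$, $g\in G$, cover $\cald$.
\end{lem}

\begin{proof}
The orbit of any $x\in\cald$ meets the interior of $U$, so some $gU$ contains an interval $[x,x+\eps)$. The left continuous versions of the elements of $G$ act on the union $\cald^-$ of the intervals $(a,b]$ corresponding to $\cald$. After the reflection $x\mapsto -x$, they form an irreducible group of interval exchanges, so their orbits are dense too. Hence for each $x\in\cald^-$, some $gU$ contains an interval $(x-\eps,x)$. We conclude by compactness of the closure of $\cald$.
\end{proof}

\begin{cor}\label{cor_uniform}
If some $N$-orbit has at least $n$ points, there is a finite set $E\subset N$ such that $\#Ey\ge n$ for all $y\in\cald$. In particular, all $N$-orbits have the same cardinality.
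\end{cor}

\begin{proof}
If $\nu_1,\dots,\nu_n\in N$ take distinct values at $x$, they do so at each point of some $U=[x,x+\eps)$. Cover $\cald$ by $g_1U,\dots,g_kU$ and let $E$ consist of the elements $g_i\nu_jg_i\m$.
\end{proof}

\begin{lem}\label{lem_quot}
Assume that the $N$-orbits have finite cardinality $n$. Then there is a domain $\calb$ and a piecewise translation $\cald\to\calb\times\{1,\dots,n\}$ which is bijective and sends $N$-orbits to fibers. It conjugates $G$ into $\call(\Sym(n),\bar G)$, where $\bar G<\IET(\calb)$ is the group induced by $G$. The group $\bar G$ is irreducible, and the kernel of $G\to\bar G$ is locally finite and contains $N$.
\end{lem}

\begin{proof}
Take a finite $E\subset N$ with $Ey=Ny$ for all $y$. Let $j(y)$ be the rank of $y$ in the ordered set $Ny\subset\bbR$. On an interval where all elements of $E$ are translations, $j$ is constant and $y\mapsto\min Ny$ is a translation. So $\calb=j\m(1)$ is a domain, and $y\mapsto(\min Ny,j(y))$ is the required bijection. Since $N$ is normal, $G$ permutes the fibers. A $\bar G$-invariant subdomain lifts to a $G$-invariant one, so $\bar G$ is irreducible. The orbits of the kernel have at most $n$ points.
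\end{proof}

\section{Locally finite normal subgroups}

This section is devoted to the following theorem.

\begin{thm}\label{thm_LF}
Let $G<\IET(\cald)$ be finitely generated, and let $N$ be a locally finite normal subgroup. Then the $N$-orbits have bounded cardinality. In particular, $N$ has finite exponent.
\end{thm}

In the next three lemmas, $G$ is finitely generated and irreducible, and $N$ is a normal subgroup all of whose orbits are infinite.

\begin{lem}\label{lem_few}
If some orbit $Gx$ is a finite union of $N$-orbits, then $N$ is not locally finite.
\end{lem}

\begin{proof}
Let $G_1$ be the kernel of the action of $G$ on the set of $N$-orbits in $Gx$. It has finite index, so it has a finite symmetric generating set $S_1$. Each $s\in S_1$ agrees at $x$ with an element of $N$. Hence there is an interval $U=[x,x+\eps)$ such that $S_1$ is contained in the subgroup $NG_U$. Thus $G_1\subset NG_U$, and by normality $G_1\subset NG_{gU}$ for all $g\in G$.

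Cover $\cald$ by $g_1U,\dots,g_kU$. For $s\in S_1$ and $i\le k$, choose $\nu_{s,i}\in N$ equal to $s$ on $g_iU$. The orbits of the group generated by the $\nu_{s,i}$ are $G_1$-invariant, hence infinite. This finitely generated subgroup of $N$ is therefore infinite.
\end{proof}

\begin{dfn}
A non-empty open interval $J\subset\cald$ is \emph{sliding} if, for every $\eps>0$, there are $g\in G$ and $\lambda\in(0,\eps)$ such that $gy=y+\lambda$ for all $y\in J$.
\end{dfn}

\begin{lem}\label{lem_many}
If some orbit $Gx$ contains infinitely many $N$-orbits, then there is a sliding interval.
\end{lem}

\begin{proof}
Let $S$ be a finite symmetric generating set of $G$. The Schreier graph of the action of $G$ on the set of $N$-orbits in $Gx$ is infinite, connected and locally finite. So there are pairwise distinct $N$-orbits $O_0,O_1,\dots$ and elements $s_n\in S$ with $O_n=s_nO_{n-1}$. For $y\in O_n$ and $j\ge0$, write
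$$y_j=s_{n+j}\cdots s_{n+1}y\in O_{n+j}.$$

For $g\in G$, fix a partition of $\cald$ into intervals on which $g$ is a translation, and let $\Delta(g)$ be the set of their right endpoints. Put $\Delta=\bigcup_{s\in S}\Delta(s)$. By Corollary \ref{cor_uniform}, there is a finite set $E\subset N$ with $\#Ey>\#\Delta$ for all $y$. Put $\Delta'=\bigcup_{\nu\in E}\Delta(\nu)$ and $\ell=\#\Delta'+1$. Let $W$ be the set of products of at most $2\ell$ elements of $S\cup E\cup E\m$. Choose $\delta>0$ smaller than the absolute value of every non-zero translation length of an element of $W$.

Say that $p\in\bbR$ \emph{obstructs} $y\in\cald$ if $y<p\le y+\delta$. If no point of $\Delta(g)$ obstructs $y$, then $[y,y+\delta]\subset\cald$ and $g$ is a translation on this interval. By the choice of $\delta$,
\begin{equation}\label{eq_sep}
\text{if $w\in W$ and the same point obstructs $y$ and $wy$, then $wy=y$.}
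\end{equation}
Call $y\in O_n$ \emph{clear} if none of $y_0,\dots,y_{\ell-1}$ is obstructed by a point of $\Delta$.

We claim that for every $z\in O_n$, the set $Ez$ contains a clear point. Otherwise, since $\#Ez>\#\Delta$, there are distinct $y,y'\in Ez$ and indices $j,j'<\ell$ such that one point of $\Delta$ obstructs both $y_j$ and $y'_{j'}$. These two points differ by an element of $W$, so $y_j=y'_{j'}$ by \eqref{eq_sep}. The orbits $O_i$ are disjoint, so $j=j'$, and then $y=y'$. This contradiction proves the claim.

Now let $y\in O_n$ be clear. The points $y_1,\dots,y_\ell$ are distinct, so by \eqref{eq_sep} each point of $\Delta'$ obstructs at most one of them. Hence some $y_j$, with $1\le j\le\ell$, is obstructed by no point of $\Delta'$. Choose $\nu\in E$ such that $\nu y_j$ is clear. Then $\nu s_{n+j}\cdots s_{n+1}$ is a translation on $[y,y+\delta]$, and it sends $y$ to a clear point of $O_{n+j}$.

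Start with a clear point $y\in O_0$ and iterate. We get elements $g_1,g_2,\dots$ of $G$ that are translations on $[y,y+\delta]$, and such that the points $g_iy$ are pairwise distinct. After extraction, $g_iy$ converges to some $a\in\bbR$. For large $i$, the interval $J=(a+\delta/3,a+2\delta/3)$ is contained in $g_i[y,y+\delta]$. So for large $i$ and $i'$, the element $g_{i'}g_i\m$ translates $J$ by $g_{i'}y-g_iy$. These numbers take arbitrarily small positive values, so $J$ is sliding.
\end{proof}

\begin{lem}\label{lem_slide}
If there is a sliding interval $J$, then $N$ is not locally finite.
\end{lem}

\begin{proof}
Finitely many $G$-translates of $J$ cover $\cald$, and $G$ permutes the $N$-orbits. So some $N$-orbit $O$ meets $J$ in an infinite set. The positive differences between points of $O\cap J$ belong to $\Lambda$ and can be arbitrarily small. A subgroup of rank one of $\Lambda$ is cyclic, hence discrete. We can thus choose two such differences $\theta_1,\theta_2$ with $\theta_1/\theta_2\notin\bbQ$ and $\theta_1+\theta_2<|J|$.

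Let $\theta\in\{\theta_1,\theta_2\}$. Some $\nu\in N$ translates an interval $U=[u,u+\eps)$ by $\theta$, with $U$ and $U+\theta$ contained in $J$. Choose $g\in G$ translating $J$ by some $\lambda\in(0,\eps)$. For all $j\in\bbZ$, we have $g^jy=y+j\lambda$ whenever $y$ and $y+j\lambda$ lie in $J$. Given $y\in J$ with $y+\theta\in J$, choose $j$ such that $y-j\lambda\in U$. Then $|j|\le|J|/\lambda$ and
$$g^j\nu g^{-j}y=g^j(y-j\lambda+\theta)=y+\theta .$$

Only finitely many conjugates of $\nu$ occur here. We obtain a finitely generated subgroup $N_0<N$ such that, for $i=1,2$, any two points of $J$ at distance $\theta_i$ are in the same $N_0$-orbit. On an interval $[c,c+\theta_1+\theta_2)\subset J$, the map that adds $\theta_1$ on $[c,c+\theta_2)$ and subtracts $\theta_2$ elsewhere is an irrational rotation. Each of its orbits lies in an $N_0$-orbit, so $N_0$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_LF}]
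Orbits in $\cald_\fin$ are bounded and there are finitely many irreducible components, so we may assume that $G$ is irreducible. By Corollary \ref{cor_uniform}, if the $N$-orbits are not bounded then they are all infinite. In that case, Lemmas \ref{lem_few}, \ref{lem_many} and \ref{lem_slide} show that $N$ is not locally finite.
\end{proof}

\section{Elementary amenable subgroups}

\subsection{The classification}

\begin{dfn}
A finitely generated group is \emph{of lamplighter type} if it has a locally finite normal subgroup with virtually abelian quotient. A group is \emph{locally of lamplighter type} if all its finitely generated subgroups are of lamplighter type.
\end{dfn}

Lamplighter type passes to finitely generated subgroups, to quotients and to finite products. So a finitely generated $G<\IET(\cald)$ is of lamplighter type if and only if its restrictions to its irreducible components are.

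\begin{thm}\label{thm_class}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is elementary amenable and embeds in $\IET$;
\item $G$ is of lamplighter type and embeds in $\IET$;
\item $G$ embeds in $\call(F,A)$, with $F$ finite and $A<\IET$ finitely generated and virtually abelian.
\end{enumerate}
\end{thm}

The main step is a statement about normal subgroups.

\begin{prop}\label{prop_normal}
Let $G<\IET(\cald)$ be finitely generated and irreducible, and let $N$ be a normal subgroup that is locally of lamplighter type. Then either $N$ is locally finite, or $G$ is of lamplighter type.
\end{prop}

\begin{proof}
Assume that $N$ is not locally finite. Then one of its finitely generated subgroups has an irreducible component. By Lemma \ref{lem_cover}, finitely many conjugates of this subgroup generate a group $H_0<N$ with no finite orbit. By Proposition \ref{prop_DFG}(2), we may assume that all finite index subgroups of $H_0$ have the same irreducible components $M_1,\dots,M_r$, which cover $\cald$. Choose $x_j\in M_j$ and put $X=\{x_1,\dots,x_r\}$. Let $d$ be as in \eqref{eq_growth}.

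Let $H$ be any finitely generated subgroup of $N$ containing $H_0$, and let $L$ be its largest locally finite normal subgroup. Then $H/L$ is virtually abelian and has no non-trivial finite normal subgroup. Let $H_1/L$ be the centralizer in $H/L$ of an abelian normal subgroup of finite index. Its derived subgroup is finite by Schur's theorem, hence trivial, and its torsion subgroup is then trivial too. So $H_1/L\simeq\bbZ^k$ for some $k$. This group is its own centralizer, so the finite group $H/H_1$ embeds in $\GL_k(\bbZ)$.

We claim that $k\le rd$. Let $h\in H_1$ fix $X$ pointwise, so that it fixes intervals $[x_j,x_j+\eps)\subset M_j$. Any $y\in\cald$ is sent into one of these intervals by some $g\in H_0\cap H_1$. Then $g\m hg$ fixes $y$ and is equal to $h$ modulo $L$, so $hy\in Ly$. Thus $h$ preserves every $L$-orbit. These orbits are bounded by Theorem \ref{thm_LF}, so $h$ has finite order and belongs to $L$. It follows that the image in $\bbZ^k$ of an element $h\in H_1$ is determined by the tuple $(hx_1,\dots,hx_r)$. By \eqref{eq_growth}, balls of radius $R$ in $\bbZ^k$ have $O(R^{rd})$ elements, which proves the claim.

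By Minkowski's lemma, finite subgroups of $\GL_k(\bbZ)$ embed in $\GL_k(\bbF_3)$. So the integer $e=\#\GL_{rd}(\bbF_3)$, which does not depend on $H$, satisfies $h^e\in H_1$ for all $h\in H$. Write $H^e$ for the subgroup generated by $e$-th powers. We have shown that $[H^e,H^e]\subset L$ is locally finite. Every finite subset of $T=[N^e,N^e]$ lies in $[H^e,H^e]$ for some such $H$. Hence $T$ is locally finite.

Both $T$ and $N^e$ are normal in $G$. By Theorem \ref{thm_LF} and Lemma \ref{lem_quot}, $G$ maps onto an irreducible group $\bar G<\IET(\calb)$, with a locally finite kernel containing $T$. The image of $N^e$ in $\bar G$ is abelian and normal. The group $H_0$ is infinite and of lamplighter type, so it has an element of infinite order. Therefore so do $N^e$ and its image. By Proposition \ref{prop_DFG}(3), $\bar G$ is virtually abelian.
\end{proof}

For a class of groups $\mathfrak B$, let $\mathrm E(\mathfrak B)$ be the smallest class containing $\mathfrak B$ and closed under extensions and directed unions. Chou \cite[Section 2]{Ch} showed that $\mathrm E(\mathfrak B)$ is the class of elementary amenable groups when $\mathfrak B$ consists of the finite groups and the abelian groups. The following induction will be used twice.

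\begin{lem}\label{lem_ind}
Let $\mathfrak B$ be closed under subgroups, and let $\Gamma\in\mathrm E(\mathfrak B)$. Assume that a finitely generated subgroup $G<\Gamma$ is of lamplighter type whenever it has a normal subgroup $N$, locally of lamplighter type, with $G/N\in\mathfrak B$. Then $\Gamma$ is locally of lamplighter type.
\end{lem}

\begin{proof}
Call a group $Q$ \emph{good} if a finitely generated $G<\Gamma$ is of lamplighter type whenever there is a morphism $G\to Q$ whose kernel is locally of lamplighter type. Groups in $\mathfrak B$ are good. Directed unions of good groups are good, since $G$ is finitely generated.

Suppose that $Q_1\lhd Q$ and $Q/Q_1$ are good, and let $\varphi:G\to Q$ be as above. Since $Q_1$ is good, $\varphi\m(Q_1)$ is locally of lamplighter type. Since $Q/Q_1$ is good, $G$ is of lamplighter type. So $Q$ is good.

It follows that $\Gamma$ is good, and we apply this to the inclusions $G\to\Gamma$.
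\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_class}]
$(1)\Rightarrow(2)$. We check the hypothesis of Lemma \ref{lem_ind}. Let $G<\IET$ be finitely generated, and let $N\lhd G$ be locally of lamplighter type with $G/N$ finite or abelian. Let $I$ be an irreducible component of $G$. By Proposition \ref{prop_normal}, either $G_{|I}$ is of lamplighter type or $N_{|I}$ is locally finite. In the second case $G_{|I}$ is again of lamplighter type, since $G_{|I}/N_{|I}$ is finite or abelian. So $G$ is of lamplighter type.

$(2)\Rightarrow(3)$. We may assume that $G<\IET$ is infinite. Let $N\lhd G$ be locally finite with $G/N$ virtually abelian. By Theorem \ref{thm_LF} and Lemma \ref{lem_quot}, the restriction of $G$ to each irreducible component $I_i$ embeds in a group $\call(\Sym(n_i),A_i)$, where $A_i<\IET(\calb_i)$ is a quotient of $G/N$. Let $F_0=G_{|\cald_\fin}$, and put
$$\calb=\bigsqcup_i\calb_i,\qquad A=\prod_iA_i<\IET(\calb),\qquad F=F_0\times\prod_i\Sym(n_i).$$
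Then $G$ embeds in $F_0\times\prod_i\call(\Sym(n_i),A_i)$. This product embeds in $\call(F,A)$: send $F_0$ to the constant functions, and extend step functions on $\calb_i$ by the identity element. Finally, identify $\IET(\calb)$ with $\IET$.

$(3)\Rightarrow(1)$. The group $\call(F,A)$ embeds in $\IET$, and it is elementary amenable because $\Step(F)$ is locally finite.
\end{proof}

\subsection{Finding the lamps}

\begin{thm}\label{thm_lamp}
Let $G<\IET(\cald)$ be finitely generated and elementary amenable. If $G$ is not virtually abelian, it contains $(\bbZ/p\bbZ)\wr\bbZ$ for some prime $p$.
\end{thm}

We may pass to a finite index subgroup. By Theorem \ref{thm_class}, we can thus assume that there is an epimorphism $\chi:G\to\bbZ^k$ with locally finite kernel $N$, and that $G$ is trivial on $\cald_\fin$. Removing $\cald_\fin$, we assume that $G$ has no finite orbit. The group $N$ is infinite, since finitely generated finite-by-abelian groups are virtually abelian. By Theorem \ref{thm_LF}, its orbits have at most $n$ points, for some $n$.

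\begin{lem}\label{lem_t}
There is $t\in G$ such that no element of $Nt$ has a periodic point.
\end{lem}

\begin{proof}
Let $x,y$ lie in the same irreducible component. An element fixing $x$ fixes an interval that meets $Gy$, so it is conjugate into $G_y$. Hence $\chi(G_x)$ depends only on the component of $x$. It has infinite index in $\bbZ^k$, for otherwise $Gx$ would be a finite union of $N$-orbits. Choose $t$ such that $\chi(t)$ lies outside the finitely many proper subspaces of $\bbQ^k$ spanned by these subgroups.
\end{proof}

\begin{lem}\label{lem_sylow}
For every $t\in G$, some element of $Nt$ normalizes an infinite solvable $p$-subgroup of $N$, for some prime $p$.
\end{lem}

\begin{proof}
The group $N$ has exponent dividing $n!$ and has arbitrarily large finite subgroups. So for some prime $p$, it has arbitrarily large finite $p$-subgroups.

We first find a finite subgroup $N_0<N$ such that $(N_0)_{|O}=N_{|O}$ for every $N$-orbit $O$. In an irreducible component of $G$, choose $x$ maximizing $q=\#N_{|Nx}$, and choose $q$ elements of $N$ with distinct restrictions to $Nx$. Their restrictions to $Ny$ remain distinct for all $y$ in some interval $[x,x+\eps)$, so they exhaust $N_{|Ny}$. By Lemma \ref{lem_cover}, finitely many conjugates of these elements serve for the whole component. We let $N_0$ be generated by the elements obtained for all components.

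Let $P_0$ be a Sylow $p$-subgroup of $N_0$. Each $(P_0)_{|O}$ is then a Sylow $p$-subgroup of $N_{|O}$. Define
$$P=\{\nu\in N:\ \nu_{|O}\in(P_0)_{|O}\text{ for every $N$-orbit }O\}.$$
This group embeds in a product of $p$-subgroups of $\Sym(n)$, so it is a solvable $p$-group. Any finite $p$-subgroup of $N$ containing $P_0$ has the same restrictions as $P_0$, so it lies in $P$. Therefore $P$ contains a Sylow $p$-subgroup of every finite group $N_1$ with $N_0<N_1<N$. In particular, $P$ is infinite.

Take $N_1=\grp{N_0,tN_0t\m}$. By Sylow's theorem, there is $\nu\in N_1$ such that $t'=\nu t$ conjugates $P_0$ into $P$. For each $N$-orbit $O$, the element $t'$ then carries $(P_0)_{|O}$ to a Sylow subgroup of $N_{|t'O}$ contained in $(P_0)_{|t'O}$, hence equal to it. So $t'$ normalizes $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lamp}]
By the two lemmas, some $t\in G$ without periodic points normalizes an infinite solvable $p$-subgroup $P<N$. Let $Q$ be the last infinite term of the derived series of $P$. The finite group $[Q,Q]$ acts faithfully on some finite union $Y$ of $N$-orbits. The subgroup $Q_Y$ is normal of finite index in $Q$, and $[Q_Y,Q]\subset Q_Y\cap[Q,Q]=\{1\}$. So the center of $Q$ is infinite. It is an abelian $p$-group of finite exponent, so its subgroup $V$ of elements of order dividing $p$ is infinite. Since $V$ is characteristic in $P$, it is normalized by $t$.

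By Proposition \ref{prop_DFG}(2), after replacing $t$ by a power, all the groups $\grp{t^m}$, $m\ge1$, have the same irreducible components $M_1,\dots,M_s$. These cover $\cald$. Choose $x_j\in M_j$. Suppose that $v,v'\in N$ each commute with a non-trivial power of $t$, and that they agree at $x_1,\dots,x_s$. The fixed set of $v\m v'$ is then a subdomain that meets every $M_j$ and is invariant under some $t^m$. So $v=v'$. Hence at most $n^s$ elements of $N$ commute with a non-trivial power of $t$.

We can therefore choose $v\in V$ whose conjugates $t^jvt^{-j}$, $j\in\bbZ$, are pairwise distinct. They generate an infinite cyclic $\bbF_p[t,t\m]$-module. This module is free, because all proper quotients of $\bbF_p[t,t\m]$ are finite. Thus $\grp{v,t}\simeq(\bbZ/p\bbZ)\wr\bbZ$.
\end{proof}

\section{Laws and stabilizers}

\begin{thm}\label{thm_law}
Let $G<\IET(\cald)$ be a finitely generated group satisfying a law. Then there is a finite set $X\subset\cald$ such that $G_X$ is locally finite.
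\end{thm}

For a finite set $X\subset\cald$, let $\Omega(X)$ be the union of the irreducible components of all finitely generated subgroups of $G_X$. Note that $\Omega(X)\cap X=\emptyset$.

\begin{lem}\label{lem_dense}
Let $G$ be finitely generated and irreducible. If some $\Omega(X)$ is disjoint from a non-empty subdomain $U$, then $G_{X'}$ is locally finite for some finite set $X'$.
\end{lem}

\begin{proof}
Cover $\cald$ by $g_1U,\dots,g_kU$, and put $X'=\bigcup_ig_iX$. Let $H<G_{X'}$ be finitely generated. Since $g_i\m Hg_i<G_X$, no irreducible component of $H$ meets $g_iU$. So $H$ has no irreducible component, and it is finite.
\end{proof}

The next lemma is our variant of Ab\'ert's argument \cite{Ab}.

\begin{lem}\label{lem_abert}
Assume that for every finite set $X$, the set $\Omega(X)$ meets every non-empty subdomain. Then $G$ satisfies no law.
\end{lem}

\begin{proof}
Let $w=a_\ell\cdots a_1$ be a non-empty reduced word. An \emph{assignment} gives to each letter $a$ an element $g_a\in G$, with $g_{a\m}=g_a\m$. By induction on $j\le\ell$, we construct an assignment and points $p_0,\dots,p_j$ such that
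$$p_i=g_{a_i}p_{i-1}\quad(1\le i\le j),\qquad p_i\in\Omega(\{p_0,\dots,p_{i-1}\})\quad(0\le i\le j).$$
For $j=0$, take any assignment and any $p_0\in\Omega(\emptyset)$.

Suppose that this is done for some $j<\ell$, and put $a=a_{j+1}$. The point $p_j$ lies in an irreducible component $M$ of a finitely generated group $H<G$ fixing $p_0,\dots,p_{j-1}$. The set $\Omega(\{p_0,\dots,p_j\})$ is a union of subdomains and meets $g_aM$, so the intersection contains an interval. Since $Hp_j$ is dense in $M$, there is $h\in H$ such that
$$p_{j+1}:=g_ahp_j\in\Omega(\{p_0,\dots,p_j\}).$$
Replace $g_a$ by $g_ah$, and $g_{a\m}$ by its inverse. Let us check that the earlier equations still hold. If $i\le j$ and $a_i=a$, then $h$ fixes $p_{i-1}$, so $g_ahp_{i-1}=p_i$. If $a_i=a\m$, then $i<j$ because $w$ is reduced. So $h$ fixes $p_i$, and $g_ahp_i=p_{i-1}$. This completes the induction.

The final assignment gives $w$ a value that sends $p_0$ to $p_\ell$. Since $p_\ell\in\Omega(\{p_0,\dots,p_{\ell-1}\})$, we have $p_\ell\ne p_0$. So $w$ is not a law of $G$.
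\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_law}]
The restriction of $G$ to an irreducible component $I_i$ satisfies a law. By Lemmas \ref{lem_abert} and \ref{lem_dense}, some finite set $X_i\subset I_i$ has locally finite stabilizer in $G_{|I_i}$. For $X=\bigcup_iX_i$, the group $G_X$ embeds in the product of these stabilizers and of the finite group $G_{|\cald_\fin}$.
\end{proof}

\begin{cor}\label{cor_law}
Let $G<\IET(\cald)$ be a finitely generated group satisfying a law. Then $G$ is amenable. If moreover $G$ has no infinite locally finite subgroup, it is virtually abelian.
\end{cor}

\begin{proof}
Let $X$ be given by Theorem \ref{thm_law}. By \eqref{eq_growth}, applied to each point of $X$, the Schreier graph of $G/G_X$ has polynomial growth. So $G/G_X$ carries a $G$-invariant mean. Since $G_X$ is amenable, so is $G$.

If $G_X$ is finite, then $G$ itself has polynomial growth. It is virtually nilpotent by Gromov's theorem \cite{Gr}, hence virtually abelian by Theorem \ref{thm_lamp}.
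\end{proof}

We end by combining this with the induction of the previous section.

\begin{thm}\label{thm_C}
Let $\Gamma<\IET(\cald)$ be a finitely generated group in the class $\mathfrak C$. If $\Gamma$ has no infinite locally finite subgroup, then it is virtually abelian.
\end{thm}

\begin{proof}
We have $\mathfrak C=\mathrm E(\mathfrak B)$, where $\mathfrak B$ is the class of groups satisfying a law. The class $\mathfrak B$ is closed under subgroups and quotients. It is also closed under extensions: in a law of the normal subgroup, substitute copies of a law of the quotient, written in disjoint sets of variables.

We check the hypothesis of Lemma \ref{lem_ind}. Let $G<\Gamma$ be finitely generated, and let $N\lhd G$ be locally of lamplighter type with $G/N\in\mathfrak B$. Let $I$ be an irreducible component of $G$. By Proposition \ref{prop_normal}, $G_{|I}$ has a locally finite normal subgroup whose quotient is either virtually abelian or a quotient of $G/N$. This normal subgroup has finite exponent by Theorem \ref{thm_LF}, so $G_{|I}\in\mathfrak B$. Since $G$ embeds in the product of the groups $G_{|I}$ and a finite group, $G\in\mathfrak B$. By Corollary \ref{cor_law}, $G$ is virtually abelian.

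Lemma \ref{lem_ind} now shows that $\Gamma$ is of lamplighter type. Its locally finite subgroups are finite, so it is an extension of a finite group by a virtually abelian one. Being finitely generated, it is virtually abelian.
\end{proof}

\end{document}
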